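\documentclass[reqno,11pt]{amsart}
\usepackage[letterpaper,hmargin=1.25in,vmargin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,booktabs}
\usepackage[unicode,hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\inc}[3]{\{#1,#2\}\rightsquigarrow #3}
\newcommand{\simplexfactor}{\lambda_{\mathrm{simplex}}^{(2)}}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bb}{\mathbf b}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\title[Non-Separable Homothetic Triangles in Closed Form]
{Non-Separable Homothetic Triangles: A Construction in Closed Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

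\begin{document}
\begin{abstract}
Finitely many convex bodies in the plane are non-separable if every line
that misses all of them leaves them on one side. Lian, Xue and Yuan found
$303$ non-separable positive homothets of a triangle with covering factor
$250000000/235141779$. Their proof tabulates $101$ triples of nine-digit
coordinates and tests $201$ segment relations one at a time. We prove
their theorem from a single formula with two numerical parameters.
Three vector identities give non-separability, and Simpson's rule at
eleven points bounds the total scale. No computer verification is needed.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Call a finite family of convex bodies in the plane \emph{non-separable},
or an \emph{NS-family}, if every line that misses all its members leaves
them in one open half-plane. When the members are homothets
$\xi_i+\tau_iK$ of a convex body $K$, with $\tau_i>0$, the
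\emph{covering factor} of the family $\mathcal F$ is
\[
\lambda(\mathcal F)=\frac{\tau}{\sum_i\tau_i},
\]
where $\tau$ is the least ratio of a positive homothet of $K$ containing
every member. Let $\simplexfactor$ be the supremum of this factor over
NS-families of positive homothets of a triangle.

For disks the factor never exceeds $1$, by a theorem of Goodman and
Goodman \cite{GG}. Bezdek and L\'angi \cite{BL} showed that three triangles
can reach $\frac23+\frac2{3\sqrt3}=1.0515\ldots$, and asked whether this
number is $\simplexfactor$. Akopyan, Balitskiy and Grigorev \cite{ABG}
proved $\simplexfactor\le3/2$. Recently Lian, Xue and Yuan answered the
question of Bezdek and L\'angi in the negative. Their main result
\cite[Theorem~1.1]{LXY}, which gives the best lower bound known to us,
is as follows.

\begin{theorem}\label{thm:main}
Some cyclically symmetric NS-family $\mathcal G_{303}$, consisting of
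$303$ positive homothets of a triangle with rational parameters, satisfies
\[
\lambda(\mathcal G_{303})=\frac{250000000}{235141779}>1.0631883498.
\]
In particular, $\simplexfactor\ge250000000/235141779$.
\end{theorem}

The proof in \cite{LXY} rounds the output of a numerical optimization to
a table of $303$ integers. It then confirms $201$ segment relations by
separate rational computations. We give a proof without the table and
without these computations. Its only numerical work is to evaluate a few
constants and eleven values of one elementary function, which can be done
on a pocket calculator.

The geometric design is that of \cite{LXY}. Three large
\emph{supporting members} touch the sides of the container, and each is
followed by a chain of $100$ small \emph{bridges}. The contact pattern and
the coloring argument of Lemma~\ref{lem:chain} come from
\cite[Section~5]{LXY}. Our bridges solve the recurrence of that section,
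and our two parameters were chosen near the coordinates of the last bridge
in \cite[Appendix~B]{LXY}. We prove everything that we need about them.

The simplification comes from three choices. First, we take the steps of
the recurrence proportional to $1/n$ for consecutive integers $n$. One of
its two products then telescopes, and the whole chain has a closed form.
Second, we begin at the inner end of the chain and choose the supporting
member last. The two endpoint equations of \cite{LXY} are thereby replaced
by inequalities, and the room left in them lets us prescribe the covering
factor exactly. Third, the scales of the bridges are bounded by a function
with positive fourth derivative, so Simpson's rule bounds their sum with
no error term to estimate.

Section~\ref{sec:model} fixes coordinates and gives the criterion for
non-separability. Section~\ref{sec:chain} defines the bridges and checks
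their contacts. Section~\ref{sec:scale} sums their scales and proves
Theorem~\ref{thm:main}.

\section{Coordinates and a chain criterion}\label{sec:model}

As in \cite{LXY}, we work in the plane $\Pi=\{z\in\R^3:z_1+z_2+z_3=1\}$
with the triangle $\Sigma=\conv\{e_1,e_2,e_3\}$. The positive homothets of
$\Sigma$ in $\Pi$ are the sets
\[
T(x)=\{z\in\Pi:z_r\ge x_r\text{ for }r=1,2,3\},\qquad x_1+x_2+x_3<1.
\]
The triangle $T(x)$ has ratio, or \emph{scale}, $t=1-x_1-x_2-x_3$ and
vertices $x+te_r$. It determines its \emph{parameter vector} $x$, and it
lies in $\Sigma$ when $x$ is nonnegative. The cyclic symmetry is
$\rho(x_1,x_2,x_3)=(x_3,x_1,x_2)$, for which $\rho T(x)=T(\rho x)$.

For convex sets we write $\inc{X}{Y}{Z}$ if some segment from a point of
$X$ to a point of $Y$ meets $Z$. The following is the symmetric case of
\cite[Lemma~5.1]{LXY}. In it, $P_N$ plays the part of the supporting member.

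\begin{lemma}[Chain criterion]\label{lem:chain}
Let $P_M,\ldots,P_N$ be convex bodies in $\Pi$ such that, for $M\le n<N$,
\begin{gather}
\inc{P_{n+1}}{\rho^{-1}P_N}{P_n},\label{eq:down}\\
\inc{P_n}{\rho^{-1}P_M}{P_{n+1}},\label{eq:up}\\
\inc{P_M}{\rho^{-1}P_N}{\rho P_M}.\label{eq:across}
\end{gather}
Then the bodies $\rho^iP_n$, with $M\le n\le N$ and $i=0,1,2$, form an
NS-family.
\end{lemma}

\begin{proof}
Take a line missing every member, and color the members by the side on
which they lie. If $\inc XYZ$ and $X,Y$ share a color, then $Z$ has it too.
The relations remain true after applying $\rho$.

Two of the three copies of $P_N$ share a color. By symmetry, let $P_N$ and
$\rho^{-1}P_N$ be red. By \eqref{eq:down}, so are $P_{N-1},\ldots,P_M$.
By \eqref{eq:across}, $\rho P_M$ is red. The image of \eqref{eq:up} under
$\rho$ now shows that $\rho P_{M+1},\ldots,\rho P_N$ are red. Thus all
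three copies of $P_N$ are red, and \eqref{eq:down} and its images make
every member red.
\end{proof}

\section{A contact chain in closed form}\label{sec:chain}

\subsection{The bridges}

The two parameters are
\[
u=0.273795,\qquad v=0.406167.
\]
From them we form the rational numbers $\kappa=1-u-v=0.320038$ and
\begin{align*}
d&=\frac{\kappa v-u^2}{v-u}=0.4156858876\ldots,&
B&=234\Bigl(1-\frac uv\Bigr)=76.26185288\ldots,\\
\eps&=\frac{d-v}{\kappa}=0.0297429919\ldots,&
C&=B-234\,\eps\Bigl(1-\frac\kappa v\Bigr)=74.78599248\ldots.
\end{align*}
For $234\le n\le334$, let
\begin{equation}\label{eq:sequence}
G_n=\prod_{j=235}^n\frac j{j-\eps},\qquad
J_n=\frac{BG_n-C}{\eps},\qquad L_n=n-J_n.
\end{equation}
Thus $G_{234}=1$ and $L_{234}=234\kappa/v$. With $\theta_n=1-\eps/(n+1)$
we have $\theta_nG_{n+1}=G_n$, and hence
\begin{equation}\label{eq:step}
\theta_nJ_{n+1}=J_n+\frac C{n+1},\qquad
\theta_nL_{n+1}=L_n+1-\eps-\frac C{n+1}>L_n.
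\end{equation}
In particular, every $L_n$ is positive.

Put $\bq=(d,0,1-d)$, $\bg=(-\eps,1,\eps-1)$ and $\bh=(-1,0,1)$, and define
\begin{equation}\label{eq:formula}
\bp_n=\bq+\frac\kappa{L_n}(n\bg+C\bh),\qquad
t_n=\frac{\kappa C}{(n+1)L_n}.
\end{equation}
The point $\bp_n$ lies in $\Pi$, and its first two coordinates are
\begin{equation}\label{eq:xy}
x_n=d-\Bigl(\eps+\frac Cn\Bigr)y_n,\qquad y_n=\frac{\kappa n}{L_n}.
\end{equation}
The definitions of $B$, $C$ and $\eps$ give $\bp_{234}=(u,v,\kappa)$.
The \emph{bridges} are the triangles
\[
P_n=T(\bp_n-t_ne_3)\qquad(234\le n\le333)
\]
and their images under $\rho$ and $\rho^2$. The triangle $P_n$ has scale
$t_n$ and vertices
\[
\bp_n,\qquad \bp'_n=\bp_n-t_n\bh,\qquad \bp''_n=\bp_n+t_n(\bg-\eps\bh),
\]
since $e_1-e_3=-\bh$ and $e_2-e_3=\bg-\eps\bh$. The remaining point
$\bp_{334}$ will lie in the supporting member.

\subsection{Replacing the product by a power}

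Let $s=(1-\eps)/2$, and for real $x\in[234,334]$ put
\begin{equation}\label{eq:ell}
G(x)=\Bigl(\frac{x+s}{234+s}\Bigr)^{\eps},\qquad
\ell(x)=x-\frac{BG(x)-C}\eps.
\end{equation}
The shift $s$ is the one in Kershaw's lower bound for a ratio of gamma
functions \cite{Kershaw}; the comparison that we need is elementary.

\begin{lemma}\label{lem:power}
We have $L_n\ge\ell(n)$ for $234\le n\le334$, and
\begin{equation}\label{eq:end}
257.14773<L_{334}<257.14777,\qquad 0.41568586<y_{334}<0.41568593.
\end{equation}
\end{lemma}

\begin{proof}
For $235\le j\le334$, put $z=j-\eps/2$. Then
\[
\log\frac{G(j)}{G(j-1)}-\log\frac j{j-\eps}
=2\eps\artanh\frac1{2z}-2\artanh\frac\eps{2z}.
\]
By the power series of $\artanh$, this difference is positive and at most
\[
\frac{\eps}{12z(z^2-\frac14)}
\le\frac\eps{24}\biggl(\frac1{(z-\frac12)^2}-\frac1{(z+\frac12)^2}\biggr).
\]
The last expression telescopes, so
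\[
0\le\log\frac{G(n)}{G_n}\le\frac\eps{24}\bigl(234^{-2}-335^{-2}\bigr)
<4\cdot10^{-7}\eps.
\]
Since $G(n)<1.011$, it follows that
$0\le L_n-\ell(n)<4\cdot10^{-7}BG(n)<3.1\cdot10^{-5}$.
Now $\ell(334)=257.147733\ldots$ and $y_{334}=106.892692/L_{334}$ give
\eqref{eq:end}.
\end{proof}

\subsection{The contacts}

Write $\bb=\rho^{-1}\bp_{234}=(v,\kappa,u)$, and observe that
$\bb=\bq+\kappa\bg$.

\begin{lemma}\label{lem:contacts}
For $234\le n\le333$, we have $y_n<y_{n+1}$ and
\begin{equation}\label{eq:contacts}
\bp'_n\in[\bp_{n+1},\bq],\qquad
\bp_{n+1}\in[\bp''_n,\bb],\qquad
\rho\bp_{234}\in[\bp_{234},\bq].
\end{equation}
\end{lemma}

\begin{proof}
The sequence $J_n$ increases, and $J_{334}<76.86$ by \eqref{eq:end}.
Hence \eqref{eq:step} gives
\[
(n+1)L_n-nL_{n+1}=C-(1-\eps)J_{n+1}>0,
\]
which says that $y_n<y_{n+1}$. The first contact follows from
\[
\bp'_n-\bq=\frac{\kappa n}{(n+1)L_n}\bigl((n+1)\bg+C\bh\bigr)
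=\frac{y_n}{y_{n+1}}(\bp_{n+1}-\bq).
\]
Next, $\bp_n-\bb=\kappa(J_n\bg+C\bh)/L_n$, so \eqref{eq:step} gives
\[
\bp''_n-\bb
=\frac\kappa{L_n}\biggl(\Bigl(J_n+\frac C{n+1}\Bigr)\bg+\theta_nC\bh\biggr)
=\frac{\theta_nL_{n+1}}{L_n}(\bp_{n+1}-\bb).
\]
The last coefficient exceeds $1$, which proves the second contact.
The third is the identity
\[
(\kappa,u,v)=\frac uv\,(u,v,\kappa)+\Bigl(1-\frac uv\Bigr)(d,0,1-d),
\]
which holds by the definition of $d$.
\end{proof}

\section{The total scale and an exact example}\label{sec:scale}

\begin{lemma}\label{lem:sum}
The scales of the bridges satisfy $\sum_{n=234}^{333}t_n<0.03945402$.
\end{lemma}

\begin{proof}
Put $F(x)=(x+1)\ell(x)$ and $f=\kappa C/F$ on $[234,334]$. We first show
that $f$ and $f^{(4)}$ are positive. The function $w=BG(x)/(x+s)$
decreases, so $0<w<B/234<1/3$. With $r=(x+1)/(x+s)\in(1,1.01)$, we have
\[
\ell'=1-w>\tfrac23,\qquad 0<(x+1)\ell''=(1-\eps)rw<\ell'.
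\]
As $\ell(234)=L_{234}>0$, the functions $\ell$, $F$ and
$F'=\ell+(x+1)\ell'$ are positive. Moreover $(F')^2\ge4F\ell'$ and
$0<F''=2\ell'+(x+1)\ell''<3\ell'$. Thus $\omega=FF''/(F')^2$ lies in
$(0,3/4)$, where $4-6\omega+\omega^2>0$. Since $\ell''$ is a positive
multiple of $(x+s)^{\eps-2}$, we also have
\[
F'''=\bigl(3-(2-\eps)r\bigr)\ell''>0,\qquad
F^{(4)}=\bigl(4-(3-\eps)r\bigr)\ell'''<0.
\]
Therefore
\[
\Bigl(\frac1F\Bigr)^{(4)}
=\frac{6(F')^4}{F^5}(4-6\omega+\omega^2)+\frac{8F'F'''}{F^3}
-\frac{F^{(4)}}{F^2}>0.
\]

Fix $m\in\{244,264,284,304,324\}$. Let $H$ be the polynomial of degree at
most three that agrees with $f$ at $m$ and $m\pm10$ and has $H'(m)=f'(m)$.
For $|i|\le10$, Hermite's remainder formula gives
$f(m+i)-H(m+i)=f^{(4)}(\xi)\,i^2(i^2-100)/24\le0$, with some
$\xi\in[m-10,m+10]$. We obtain a discrete form of Simpson's rule:
\begin{equation}\label{eq:simpson}
\sum_{i=-10}^9f(m+i)\le\sum_{i=-10}^9H(m+i)
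=3.85f(m-10)+13.3f(m)+2.85f(m+10).
\end{equation}
The equality is checked on $1,i,i^2,i^3$, whose sums are
$20,-10,670,-1000$.

By Lemma~\ref{lem:power}, $t_n\le f(n)$. Adding the five inequalities
\eqref{eq:simpson} and using Table~\ref{tab:values}, we find
\begin{align*}
10^{10}\sum_{n=234}^{333}t_n
&<3.85\cdot5523842+6.7\cdot15552256+2.85\cdot2778398+13.3\cdot19635698\\
&=394540124.6.
\end{align*}
Here $15552256$ is the sum of the four inner bounds on the left of the
table, and $19635698$ is the sum of the five bounds on the right.
\end{proof}

\begin{table}[htbp]
\centering
\caption{Values of the function \eqref{eq:ell}, truncated to five
decimals. The upper bounds for $f(x)=\kappa C/((x+1)\ell(x))$ follow from
them and from $\kappa C<23.93436$.}
\label{tab:values}
\begin{tabular}{ccc@{\hspace{3em}}ccc}
\toprule
$x$&$\ell(x)$&$10^{10}f(x)<$&$x$&$\ell(x)$&$10^{10}f(x)<$\\
\midrule
234&184.37955&5523842&244&191.19270&5109571\\
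254&198.12990&4737308&264&205.18171&4401871\\
274&212.33976&4098811&284&219.59654&3824296\\
294&226.94533&3575021&304&234.38007&3348123\\
314&241.89529&3141116&324&249.48601&2951837\\
334&257.14773&2778398&&&\\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define the supporting member by
\[
P_{334}=T(c,d',0),\qquad d'=0.41568586,\qquad
c=0.270791768+\sum_{n=234}^{333}t_n,
\]
and let $\mathcal G_{303}$ consist of the triangles $\rho^iP_n$ with
$234\le n\le334$ and $i=0,1,2$. This family is cyclically symmetric, and
all its parameter vectors are rational.

By Lemma~\ref{lem:sum}, \eqref{eq:xy} and \eqref{eq:end},
\[
c<0.31024579<0.41568588-0.25365315\cdot0.41568593<x_{334}.
\]
Also $d'<y_{334}$ and $d'<d$. Hence $P_{334}$ has positive scale and
contains both $\bp_{334}$ and $\rho\bq=(1-d,d,0)$. Thus $\bp_n\in P_n$ for
every $n$, while $\bq\in\rho^{-1}P_{334}$ and $\bb\in\rho^{-1}P_{234}$.
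The three contacts \eqref{eq:contacts} are therefore the relations
\eqref{eq:down}--\eqref{eq:across} with $M=234$ and $N=334$.
By Lemma~\ref{lem:chain}, the family is non-separable.

We have $v\le y_n<0.416$ and $0.25<\eps+C/n<0.35$. Hence
$0.27<x_n<0.32$ and $t_n=Cy_n/(n(n+1))<0.001$. So the parameter vector of
a bridge $P_n$ has first and third coordinates in $(0.26,0.33)$ and second
coordinate $y_n>0.4$. The $y_n$ are distinct, and only the supporting
members have a zero coordinate. Consequently the family has $303$ distinct
members, all contained in $\Sigma$.

The three supporting members touch the three sides of $\Sigma$. Any
$T(x)$ containing them has $x_r\le0$ for each $r$, and so has scale at
least $1$. Thus $\Sigma$ is a smallest container. Finally, the choice of
$c$ makes the total scale
\[
3\Bigl(1-c-d'+\sum_{n=234}^{333}t_n\Bigr)
=3\cdot0.313522372=\frac{235141779}{250000000},
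\]
and $\lambda(\mathcal G_{303})$ is its reciprocal.
\end{proof}

\end{document}
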